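# Universal finite-size critical behavior of the two-dimensional Ising model on a strip with position-dependent anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The triangular-lattice Ising model on an infinite strip is studied for couplings that vary smoothly and periodically, in both directions, on the scale of the strip width. The shape and orientation of the correlation ellipse then depend on position, and no shear restores isotropy. We prove that the finite-size free energy nevertheless has a universal scaling limit throughout the critical window. This holds for the excess free energy with periodic and antiperiodic boundary conditions (bc), and for its change with the width with free, fixed, and mixed bc. The limit is that of an isotropic Majorana fermion with an explicit local mass, the shear being replaced by isothermal coordinates of the ellipse field. When the mass vanishes, the Casimir amplitudes are given by electrical resistances of the strip, with the ellipse field as conductivity tensor. Making every lattice triangle exactly critical does not, in general, make the mass vanish.

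## I. Introduction

Near a critical point, confining a $d$-dimensional system to a width $L$ adds a term $L^{-d}\mathcal G$ to its free energy density (all free energies are in units of $k_BT$). The scaling function $\mathcal G$ depends on the bc and on the ratio of $L$ to the bulk correlation length. For isotropic systems it is expected to be common to a whole universality class [1]. Its critical value $\Delta$ is the Casimir amplitude.

In a weakly anisotropic planar system, the correlation lengths trace out an ellipse, whose shape is a symmetric matrix $\bar{\mathbf A}$ of determinant one. Kastening [2] computed $\mathcal G$ for the homogeneous triangular Ising strip with periodic, antiperiodic, and free bc, and found the isotropic functions up to a shear. For example, with $\hat{\mathbf n}$ normal to the strip,
$$
\Delta^{(\rm p)}=-\frac{\pi}{12}\,(\hat{\mathbf n}^T\bar{\mathbf A}^{-1}\hat{\mathbf n})^{-1},\qquad 
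\Delta^{(00)}=-\frac{\pi}{48}\,\hat{\mathbf n}^T\bar{\mathbf A}\hat{\mathbf n}. \tag{1}
$$
He predicted the analogous results for fixed and mixed bc, and conjectured that universality persists when the geometry is changed by the transformation to isotropy.

Later work on anisotropic free energies covers critical tori [3,4] and near-critical tori and cylinders [5]. In all of it the ellipse is the same everywhere, so that one linear map suffices.

For inhomogeneous systems, curved-space field theory has been applied to quantum chains [6] and recently, by Stéphan [7], to Ising models modulated in one direction. The closest rigorous results come from Chelkak's s-embeddings [8], which attach a conformal structure and a mass to a general planar Ising model. In that framework Park [9] and Mahfouf [10] obtained scaling limits of fermionic observables and energy correlations, and Ref. [10] exhibits the role of quasiconformal maps. The appearance of a curved Majorana fermion is therefore not new. To our knowledge, however, the finite-size free energy has not been obtained for an anisotropy that varies in both directions.

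Here we obtain it for an arbitrary smooth periodic field of ellipses, an arbitrary smooth periodic temperature profile in the critical window, and all the bc named above. The central result is Eq. (23). The main difficulty is that the finite-size term is of order one, while the bulk and surface terms are of order $L^2$ and $L$, have nonuniversal gradient corrections, and cannot be computed by Fourier transformation. We remove them by an exact locality argument. Magnetic bulk fields and $d>2$ are not considered.

Section II defines the model and expresses its free energy through a lattice Dirac operator. Section III proves the scaling limit and evaluates it in several cases. Section IV discusses the results, and the appendices supply the technical parts of the proof. The symbol $\lesssim$ denotes an inequality up to a constant independent of the lattice size.

## II. Two-dimensional Ising model

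### A. Basic definitions

We use lattice coordinates $x=(p,q)\in\mathbb Z^2$; other lattice constants amount to a linear change of coordinates. Every bond belongs to exactly one triangle $T$ with corners $x_1=x$, $x_2=x+e_1$, $x_3=x+e_2$. Indices $j$ are taken mod 3. Bond $j$ lies opposite to $x_j$ and has the vector $d_j=x_{j-1}-x_{j+1}$, so bond 3 is horizontal. With $z_j=\tanh K_j$, the weight of a triangle is
$$
e^{\sum_jK_js_{j+1}s_{j-1}}\propto1+\sum_ja_js_{j+1}s_{j-1},\qquad a_j=\frac{z_j+z_{j+1}z_{j-1}}{1+z_1z_2z_3}. \tag{2}
$$
The criticality condition of Ref. [2] becomes $\sum_j a_j=1$. Comparing configurations in (2) shows that the critical surface is the open simplex
$$
a_1+a_2+a_3=1,\qquad a_j=e^{-2(K_{j+1}+K_{j-1})}>0. \tag{3}
$$
It includes the square lattice, $K_1=0$, and cases with one negative coupling.

Let $K^c(y)$ be any smooth $\mathbb Z^2$-periodic map from $\mathbb R^2$ to the critical surface, and let $\kappa_j(y)$ be smooth and periodic. The bond of type $j$ with **midpoint** $Ny$ receives the coupling
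$$
K_j^c(y)+N^{-1}\kappa_j(y)+O(N^{-2}), \tag{4}
$$
where the remainder is also periodic. A uniform temperature shift of order $1/N$ corresponds to $\kappa\propto K^c$. We write $a_j^T$ for the parameters of an actual triangle and $a_j=a_j(y)$ for those of $K^c(y)$. We take $N$ so large that all $a_j^T>0$.

The strips are infinite in $p$ and have width $wN$, with $w$ a positive integer.

- For periodic (p) and antiperiodic (a) bc, rows $q$ and $q+wN$ are identified. For (a), the couplings crossing one horizontal seam change sign.
- For bc $\alpha\beta$ with $\alpha,\beta\in\{0,+\}$, we keep the triangles between rows $0$ and $\bar q=wN$. The lower wall $\alpha$ and the upper wall $\beta$ are free (0) or fixed (+). The horizontal bonds of a free top row carry any smooth periodic nonnegative coupling, up to $O(1/N)$ and independent of $w$.

Let $F_N^{\rm bc}(w)$ be the free energy of the infinite strip per period $N$ of its length. Let $F_N^{\rm b}$ be the free energy per $N\times N$ cell of the medium (4) on the whole plane. For any such family of quantities $Q$ we consider the combinations
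$$
\begin{aligned}
[Q]_{\rm I}&=Q^{\rm p/a}(w)-wQ^{\rm b},\\
[Q]_{\rm II}&=Q^{\alpha\beta}(w)-Q^{\alpha\beta}(w')-(w-w')Q^{\rm b},\\
[Q]_{\rm III}&=Q^{00}(w)+Q^{++}(w)-Q^{0+}(w)-Q^{+0}(w).
\end{aligned} \tag{5}
$$
Thus $[F_N]_{\rm I}$ is the excess free energy, $[F_N]_{\rm II}$ is the work of the Casimir force between two widths, and $[F_N]_{\rm III}$ compares different walls. We call a term *local* if it is a sum of contributions that each depend only on the couplings and walls within distance $N/3$ of a site. Local terms cancel exactly in (5).

### B. Local correlation lengths

Up to a constant factor, the argument of the logarithm in the free energy of the homogeneous model is
$$
P_0(k)=\Big(1-\sum_ja_j\Big)^2+2\sum_jc_j(1-\cos k\!\cdot\! d_j),\qquad c_j=a_j-a_{j+1}a_{j-1}. \tag{6}
$$
Put $\mathbf C=\sum_jc_jd_jd_j^T$. On the critical surface,
$$
c_{j+1}+c_{j-1}=(1-a_j)^2,\qquad\det\mathbf C=4a_1a_2a_3. \tag{7}
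$$
So $\mathbf C$ is positive definite, and the local correlation ellipse has the shape $\bar{\mathbf A}(y)=\mathbf C/\sqrt{\det\mathbf C}$. In the metric $\mathbf C^{-1}$ a lattice triangle has sides proportional to $1-a_j$. Every triangle shape occurs exactly once in the simplex, so every smooth periodic ellipse field is realized by exactly one $K^c$.

Since $a_j=\langle s_{j+1}s_{j-1}\rangle$ for an isolated triangle,
$$
\partial a_j/\partial K_j=1-a_j^2,\qquad\partial a_j/\partial K_{j\pm1}=c_{j\mp1}. \tag{8}
$$
By (7) and (8), the local distance from criticality, $1-\sum_ja_j$, is $\mu/N$ to leading order, with
$$
\mu(y)=-2\sum_j(1-a_j)\kappa_j. \tag{9}
$$
Where $\mu>0$, the tensor of squared correlation lengths is $N^2\mathbf C/\mu^2$.

By uniformization of the torus, there is a diffeomorphism $\zeta=\zeta_1+i\zeta_2:\mathbb R^2\to\mathbb C$ with $\zeta(y+e_j)=\zeta(y)+\omega_j$ that maps all the ellipses to circles. It defines a function $\varrho>0$ and a mass $m$ by
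$$
|d\zeta|^2=\varrho^2\,dy^T\mathbf C^{-1}dy,\qquad m=\mu/\varrho. \tag{10}
$$
For constant $K^c$, the map $\zeta$ is the shear of Ref. [2]. In general it is nonlinear and bends the walls.

### C. Free energy

We use two Grassmann variables per site, in the spirit of Plechko [11] and Wolff [12]. Let
$$
\eta_1=(1,0),\quad\eta_2=(0,1),\quad\eta_3=(-1,-1),\quad\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix},
$$
so that $\eta_j^T\epsilon\eta_{j+1}=1$. With $\chi_j=\eta_j\cdot\psi$, define a real antisymmetric matrix $\mathsf W$ by
$$
\tfrac12\psi^T\mathsf W\psi=\sum_x\chi_1(x)\chi_2(x)-\sum_{T}\sum_ja_j^T\,\chi_{j+1}(x_{j+1})\,\chi_{j-1}(x_{j-1}). \tag{11}
$$

Expanding the product of the weights (2) gives a sum over disjoint loops on the honeycomb lattice formed by the sites and the triangle centers. A passage through $T$ between corners $j\pm1$ has weight $a_j^T$. The expansion of ${\rm Pf}\,\mathsf W$ produces the same loops, because the three $\chi_j$ at a site span only two dimensions.

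A loop of $2n$ steps receives a factor $-1$ for closing, $(-1)^n$ from the triangles, and $-1$ for each turn in one of the two senses. There are $n\pm3\mathcal W$ such turns, where $\mathcal W$ is the rotation number. The total sign is $-(-1)^{\mathcal W}$. It is positive for contractible loops and negative for loops around a cylinder or torus.

For constant couplings, with $S_j=\eta_{j+1}\eta_{j-1}^T+\eta_{j-1}\eta_{j+1}^T$, the symbol of $\mathsf W$ is
$$
\mathsf W(k)=\Big(1-\sum_ja_j\cos k\!\cdot\! d_j\Big)\epsilon-i\sum_ja_j\sin(k\!\cdot\! d_j)S_j, \tag{12}
$$
and its determinant is (6).

Let ${\rm tr}$ be the trace over one period cell, averaged over the Bloch angle $\varphi$ along the strip, or over both angles in the bulk. We now show that
$$
F_N=-\tfrac14{\rm tr}\ln\mathsf W^*\mathsf W+\text{local terms}, \tag{13}
$$
with one additional term for (a). The limits defining $F_N^{\rm bc}$ exist by the Perron–Frobenius theorem. We use the fact that, for a nonzero Laurent polynomial $P$ in $e^{i\varphi}$, the average of $\ln|P|$ over the solutions of $e^{in\varphi}=\pm1$ has limit superior $\int\ln|P|\,d\varphi/2\pi$. This follows by factorizing $P$.

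#### 1. Periodic and antiperiodic bc

Close the strip after $n$ periods. Let $Z_h$ be the loop sum in the homology class $h\in\mathbb Z_2^2$. For fermionic twists $\phi\in\{0,\pi\}^2$ along and across the strip, the sign rule gives
$$
{\rm Pf}_n(\phi)=Z_0-\sum_{h\ne0}e^{i\phi\cdot h}Z_h. \tag{14}
$$
Let a prime denote spin-antiperiodic closure along the strip. Up to local factors, (14) yields
$$
Z^{\rm p}+Z^{\rm p\prime}={\rm Pf}_n(\pi,\pi)+{\rm Pf}_n(0,\pi),\qquad Z^{\rm a}+Z^{\rm a\prime}={\rm Pf}_n(\pi,0)+{\rm Pf}_n(0,0).
$$
Primed and unprimed partition functions grow at the same rate, since the Perron vector is even under spin reversal. Because also $|{\rm Pf}_n|\le Z^{\rm p}$, Eq. (13) holds for (p), with fermions antiperiodic across the strip. Letting $w\to\infty$ gives the standard bulk formula, which is (13) for $F_N^{\rm b}$.

For (a) the fermions are periodic across the strip. The determinant of $\mathsf W$ on one cell is a real polynomial in $\cos\varphi$,
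$$
P(\varphi)=c\prod_i(1-r_ie^{i\varphi})(1-r_ie^{-i\varphi}),\qquad|r_i|\le1. \tag{15}
$$
The two Pfaffians then have moduli $|c|^{n/2}\big|\prod_i(1\pm r_i^n)\big|$.

If some $|r_i|=1$, choose $n\to\infty$ such that $r_i^n\to1$ for all these roots. The sum of the Pfaffians then grows like $|c|^{n/2}$.

Otherwise $P>0$ for real $\varphi$. Each ${\rm Pf}_n$ is the product of ${\rm Pf}_1$ over the real twists among its $n$ Bloch angles and of $P$ over the conjugate pairs. Indeed, both expressions are polynomials in the $a_j^T$ that have equal squares and equal 1 at $a^T=0$. So for every $n$ the relative sign of the two Pfaffians is
$$
\varsigma_N={\rm sgn}\,[{\rm Pf}_1(0,0)\,{\rm Pf}_1(\pi,0)],
$$
which is Kitaev's invariant [13]. If $\varsigma_N=-1$, the leading terms cancel and the sum grows like $|c|^{n/2}\max_i|r_i|^n$. Hence (13) acquires the interface term
$$
\Sigma_N=\begin{cases}\Gamma_N&\text{if }\varsigma_N=-1,\\0&\text{otherwise,}\end{cases}\qquad\Gamma_N=\min\{|{\rm Im}\,\varphi|:P(\varphi)=0\}. \tag{16}
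$$

#### 2. Fixed and free bc

On a cylinder with antiperiodic fermions, all loops have positive sign. This gives (13) for free walls, where a top-row bond counts as a triangle with parameters $(0,0,z)$, $0\le z<1$.

A fixed wall is obtained by making the horizontal couplings in its row infinite. With two such walls this produces $Z^{++}+Z^{+-}$. All loop weights are nonnegative, so $Z^{+-}\le Z^{++}$ and the growth rate is that of $Z^{++}$.

Put $X=\chi_3$ and $Y(p,q)=a_1^T\chi_2(p+1,q)-a_2^T\chi_1(p,q)$. Suppressing triangle labels, the components of $E=\mathsf W\psi$ are
$$
\begin{aligned}
E_1&=\chi_2(p,q)-a_3\chi_2(p+1,q)+a_2X(p,q+1)-Y(p,q-1),\\
E_2&=-\chi_1(p,q)+a_3\chi_1(p-1,q)-a_1X(p-1,q+1)-Y(p,q-1).
\end{aligned} \tag{17}
$$
At a free lower wall, $Y(p,-1)=0$. At a fixed lower wall, the bottom triangles have parameters $(t,t,1)$ with $t=\tanh(K_1+K_2)>0$. The other rows then see row 0 only through $Y=tV$, where $V(p)=\chi_2(p+1,0)-\chi_1(p,0)$. They see a fixed top row, where $z=1$, only through $X(p,\bar q)$.

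The combinations $E_2(p+1)-E_1(p+1)$ in row 0 and $E_2(p+1)+E_1(p)$ in row $\bar q$ are
$$
\begin{aligned}
&V(p+1)-V(p)-t(p+1)X(p+1,1)-t(p)X(p,1),\\
&X(p+1,\bar q)-X(p,\bar q)-Y(p+1,\bar q-1)-Y(p,\bar q-1).
\end{aligned} \tag{18}
$$
Thus $\mathsf W$ is block triangular. At each fixed wall, the block $\chi_2\mapsto\chi_2(p)-\chi_2(p+1)$ has a determinant of modulus $|1-e^{i\varphi}|$, whose logarithm averages to zero. We discard these blocks and keep the name $\mathsf W$ for the remaining square matrix. A fixed row then has one variable per site, $V$ or $X$, and one equation, given by (18). Equation (13) remains valid.

We call the top row and a fixed bottom row *wall rows*, and all others *inner rows*.

## III. Scaling limit

### A. Continuum operator

Seen from the midpoint of bond $j$, the midpoints of bonds $j+1$ and $j-1$ lie at $-d_{j-1}/2$ and $d_{j+1}/2$. We use (8), together with $K^c_{j+1}-K^c_{j-1}=\frac12\ln(a_{j+1}/a_{j-1})$, to expand $a_j^T$ about the midpoint of bond $j$. For smooth $\psi(y)$, Taylor expansion of (11) then gives $N\mathsf W\psi=D\psi+O(1/N)$ away from the walls, where
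$$
\begin{gathered}
D=-\gamma\cdot\nabla-\tfrac12(\nabla\cdot\gamma)+(\mu-B)\epsilon,\\
\gamma=\sum_ja_jd_jS_j,\qquad B=\frac14\sum_jc_j\,d_j\!\cdot\!\nabla\ln\frac{a_{j+1}}{a_{j-1}}.
\end{gathered} \tag{19}
$$
The gradient term $B$ is of the same order as $\mu$. Appendix A shows that it is exactly cancelled by the change of spinor frame that brings $\gamma$ to standard form. More precisely, there is a smooth periodic real matrix $g(y)$, with $\det g>0$, such that $g^TDg$ is the unitary transform to the coordinates $y$ of
$$
\mathcal D=-\sigma_z\partial_{\zeta_1}-\sigma_x\partial_{\zeta_2}+m\epsilon. \tag{20}
$$
For real $\psi$ and $f=\psi_2+i\psi_1$, the equation $\mathcal D\psi=0$ reads $2\partial_{\bar\zeta}f=im\bar f$.

To find the wall conditions, apply (17) and (18) to constant fields with frozen critical couplings, so that $X=\eta_3\cdot\psi$ and $Y=(a_1\eta_2-a_2\eta_1)\cdot\psi$. These fields are annihilated under the following conditions.

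| Wall | Vanishing component $\mathcal B\psi$ | Wall-row variable $\Lambda\psi$ |
|---|---|---|
| lower, free | $Y$ | none |
| lower, fixed | $X$ | $V=Y/t$ |
| upper, free | $X$ | $\psi=(-Y,Y)/(1-z)$ |
| upper, fixed | $Y$ | $X$ |

Since $\psi^T\gamma_2\psi=2XY$, the conditions select the two null lines of the normal component of $\gamma$. For $\mathcal D$, these are the lines on which $f^2d\zeta$ is real along the wall.

With frozen coefficients and no dependence on $y_1$, the equation $D\psi=0$ becomes $(1-a_3)X'=\mu X$ and $(1-a_3)Y'=-\mu Y$. A free wall therefore selects the solution that, for positive mass, decays away from the strip. The corresponding equation for $\mathcal D$ is $\partial_{\zeta_2}f=m\bar f$. Traversing the boundary with the strip on the left, we conclude that
$$
f^2d\zeta\ge0\ \text{ on free walls},\qquad f^2d\zeta\le0\ \text{ on fixed walls}. \tag{21}
$$
We define $\mathcal D$ on $H^1$ fields obeying the complexification of (21).

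### B. Low-lying spectrum

Let $\mathsf M_N(\varphi)$ be $Ng^T\mathsf Wg$ on one period cell, with $g$ omitted on wall rows. We spread the Bloch phase evenly over the cell. Then $\mathsf M_N(\varphi)$ is entire in $\varphi$, and $\|\mathsf M_N(\varphi)-\mathsf M_N(0)\|\lesssim1$ for bounded complex $\varphi$. Replacing $\mathsf W$ by $\mathsf M_N$ changes (13) only by local terms.

For a lattice field $u$, let $\mathcal E(u)$ be the sum of three kinds of squares:

- the nearest-neighbor differences of $\psi$ within the inner rows;
- $\mathcal B\psi$ on the inner row at each wall;
- the differences between the wall-row variables and $\Lambda\psi$ at the adjacent inner site.

Appendix B proves the elliptic estimate
$$
\mathcal E(u)\lesssim\|\mathsf Wu\|^2+N^{-2}\|u\|^2. \tag{22}
$$
Let $\lambda_1\le\lambda_2\le\dots$ be the singular values of $\mathsf M_N(\varphi)$. They have the following properties.

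**(a)** $\lambda_i^2+1\gtrsim i$, uniformly for bounded $\varphi$.

This follows from (22) by min–max comparison with the lattice Neumann Laplacian. The wall-row variables are penalized at order $N^2$, which is the order of the total dimension.

**(b)** For every $i$ and complex $\varphi$, $\lambda_i$ converges to the $i$th singular value of $\mathcal D(\varphi)$. The corresponding spectral subspaces converge in $L^2$.

To see this, use the norm $\|u\|/N$, and let $u_N$ and $\mathsf M_Nu_N$ be bounded. By (22), the interpolations of $u_N$ are bounded in $H^1$. A subsequence converges in $L^2$, together with its boundary traces, to some $\psi\in H^1$. By (22) again, $\psi$ obeys (21) and the wall rows carry vanishing norm. Testing against smooth interior functions shows that $\mathsf M_Nu_N\to\mathcal D\psi$ weakly, so $\|\mathcal D\psi\|\le\liminf\|\mathsf M_Nu_N\|$.

Conversely, smooth fields obeying (21) are dense in the domain. Restrict such a field to the lattice and fill the wall rows according to the table. Then $\mathsf M_Nu_N=\mathcal D\psi+O(1/N)$, except at $O(N)$ sites near the walls, where it is bounded. So the norms converge. The two statements together give (b) by min–max.

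**(c)** $\mathcal D(\varphi)$ has no kernel for almost every real $\varphi$, and $\int|\ln\min(\lambda_1,1)|^2d\varphi\lesssim1$ for large $N$, the integral being over the real Bloch angles.

This is proved in Appendix C.

### C. Free energy

Define the heat trace per period,
$$
\Theta(\tau)={\rm tr}\,e^{-\tau\mathcal D^*\mathcal D},
$$
on the image under $\zeta$ of the strip or of the plane. The fermions are antiperiodic across the strip for (p) and periodic for (a).

For (a) we need two more quantities. Let $\Gamma$ be the infimum of $|{\rm Im}\,\varphi|$ over all complex $\varphi$ at which $\mathcal D(\varphi)$ has a kernel. Let $n_c$ be the number of pairs $(v,\varphi)$, with $v>0$ and $\varphi\in\{0,\pi\}$, at which $\mathcal D(\varphi)+v\epsilon$ has a kernel. Put $\Sigma=\Gamma$ if the bc is (a) and $n_c$ is odd, and $\Sigma=0$ in all other cases.

**Central result.** *For all couplings (4), all widths $w,w'$, and each of the three combinations (5),*
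$$
\boxed{\ \lim_{N\to\infty}[F_N]=\frac14\int_0^\infty\frac{d\tau}{\tau}\,[\Theta(\tau)]+\Sigma.\ } \tag{23}
$$
*For combination III, $\zeta$ may be replaced by any smooth isothermal coordinate on the closed strip in which a shift by one period is a translation.*

*Proof.* Let $R=(\mathsf M_N^*\mathsf M_N)^{1/2}$ and $T_N(\tau)=[{\rm tr}\,e^{-\tau R^2}]$. Since $[{\rm tr}\,1]=0$, Eqs. (13) and (16) and the identity $\ln x=\int_0^\infty(e^{-\tau}-e^{-\tau x})\,d\tau/\tau$ give
$$
[F_N]=\frac14\int_0^\infty\frac{d\tau}{\tau}\,T_N(\tau)+\Sigma_N,
$$
where $\Sigma_N$ is present only for (a). By (a) and (b), $T_N(\tau)\to[\Theta(\tau)]$ for each $\tau>0$. It remains to control the two ends of the integral.

For small $\tau$ we adapt the finite propagation speed method [14]. The matrix $R^2$ has finite range. So there is $c>0$ such that, for any polynomial $\mathcal P$ of degree at most $cN$, the trace ${\rm tr}\,\mathcal P(R^2)$ is local and $[{\rm tr}\,\mathcal P(R^2)]=0$.

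Since $\|R\|\lesssim N$, there is $u_0>0$ such that, for $|u|\le u_0$, the Taylor series of $\cos uR$ truncated at this degree has an error $\lesssim u^24^{-cN}$. The dimension is $O(N^2)$, so $|[{\rm tr}\cos uR]|\lesssim u^2$ for $|u|\le u_0$. Now write
$$
e^{-\tau R^2}=\int\frac{du}{\sqrt{4\pi\tau}}\,e^{-u^2/4\tau}\cos uR,
$$
and split the integral with a smooth even cutoff that is supported in $|u|\le u_0$ and equals 1 near the origin.

The inner part contributes $O(\tau)$ to $T_N$. Four integrations by parts bound the outer part by a constant times $\tau(1+R)^{-4}$ for $\tau\le1$, and the trace of $(1+R)^{-4}$ is bounded by (a). Hence, uniformly in $N$,
$$
|T_N(\tau)|\lesssim\tau\qquad(\tau\le1), \tag{24}
$$
and dominated convergence applies on $(0,1]$.

For large $\tau$, property (a) gives, for each geometry and real $\varphi$,
$$
\int_1^\infty\frac{d\tau}{\tau}\sum_ie^{-\tau\lambda_i^2}\lesssim1+|\ln\min(\lambda_1,1)|.
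$$
By (b) and (c), the left side converges for almost every $\varphi$ and is uniformly integrable. So its average over $\varphi$ converges. Appendix D shows that $\Sigma_N\to\Sigma$.

For combination III, the four strips need only share one frame $g$ that is periodic along the strip. This proves the last assertion. ∎

The right side of (23) contains only the image of the strip, the mass $m$, and the types of the walls. Two lattice models with the same such data therefore have the same limit, however different their couplings are.

### D. Casimir amplitudes

Regard $\bar{\mathbf A}(y)$ as a conductivity tensor. Define two resistances of one period of the strip by
$$
R_{\parallel}^{-1},\ R_\perp^{-1}=\min_U\int d^2y\ \nabla U\cdot\bar{\mathbf A}\nabla U. \tag{25}
$$
For $R_\parallel$, the potential $U$ is periodic across the strip and increases by 1 per period along it. For $R_\perp$, it is periodic along the strip and equals 0 and 1 on the two walls. In isothermal coordinates, (25) is the ordinary Dirichlet integral.

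#### 1. Periodic and antiperiodic bc

The image of the strip is a flat cylinder of circumference $L=w|\omega_2|$, with area $L^2R_\parallel$ per period. If $m$ is constant, then
$$
[\Theta]_{\rm I}=\frac{L^2R_\parallel}{2\pi\tau}\,e^{-m^2\tau}\sum_{n\ne0}(\mp1)^ne^{-n^2L^2/4\tau}
$$
for (p) and (a), respectively. Also $\Sigma=R_\parallel|m|L$ for (a) with $m<0$, and $\Sigma=0$ otherwise. Equation (23) becomes
$$
\lim[F_N]_{\rm I}=-\frac{R_\parallel}{\pi}\int_0^\infty d\omega\,\ln\!\Big(1\pm e^{-\sqrt{m^2L^2+\omega^2}}\Big)+\Sigma. \tag{26}
$$
For homogeneous couplings these are the scaling functions of Ref. [2]. For $\kappa=0$ and **any** ellipse field,
$$
\lim[F_N]_{\rm I}^{\rm (p)}=-\frac{\pi}{12}R_\parallel,\qquad\lim[F_N]_{\rm I}^{\rm (a)}=\frac\pi6R_\parallel. \tag{27}
$$
So the first formula in (1) survives with $\bar{\mathbf A}$ replaced by the homogenized conductivity tensor of the field $\bar{\mathbf A}(y)$.

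#### 2. Fixed and free bc

For $\kappa=0$, choose the isothermal coordinate that maps the strip to a straight strip of unit width. Its period is $1/R_\perp$.

For bc $00$ and $++$, the operator $\mathcal D^*\mathcal D$ consists of two Laplacians, each with one Dirichlet and one Neumann wall. For mixed bc it consists of one pure Dirichlet and one pure Neumann Laplacian. Poisson summation gives
$$
[\Theta]_{\rm III}=-\frac{2}{\pi\tau R_\perp}\sum_{n\ \rm odd}e^{-n^2/\tau},
$$
with $n$ of both signs. Therefore
$$
\lim[F_N]_{\rm III}=-\frac{\pi}{8R_\perp}. \tag{28}
$$

For homogeneous couplings and any mass, (23) equates $\lim[F_N]_{\rm II}$ with its value for the isotropic square lattice [15] at the sheared widths. In particular, the Casimir work for fixed and mixed bc is as predicted in Ref. [2].

#### 3. Exactly critical triangles

Suppose instead that all three bonds of each triangle take the values of $K^c$ at its corner $x_1$. Then $\sum_ja_j^T=1$ holds exactly in every triangle $T$. This is the case (4) with $\kappa_j=-\delta_j\cdot\nabla K_j^c$, where $\delta_j$ points from $x_1$ to the midpoint of bond $j$. On the critical surface $\sum_j(1-a_j)\nabla K_j^c=0$, so (9) gives
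$$
\mu=-(1-a_2)\,\partial_{y_1}K_2^c-(1-a_3)\,\partial_{y_2}K_3^c. \tag{29}
$$

This mass changes the limit. Take the square lattice with $K^c$ a nonconstant function of $y_2$ only. We may choose $\omega_1=1$ and $\omega_2=i\bar L$. By (7), (10), and (29), $m=-dK_3^c/d\zeta_2$.

At momentum $k$ along the strip, $\mathcal D^*\mathcal D$ splits into the two operators $-\partial_{\zeta_2}^2+k^2+m^2\pm m'$. Both have the Floquet multipliers $e^{\pm\ell(k)}$ of the system
$$
u_1'=mu_1+ku_2,\qquad u_2'=ku_1-mu_2.
$$
For each of them, the ratio of the antiperiodic Hill determinant to its bulk value is $(2\cosh w\ell+2)e^{-w\ell}$. Thus
$$
\lim[F_N]_{\rm I}^{\rm (p)}=-\frac1\pi\int_0^\infty dk\,\ln\big(1+e^{-w\ell(k)}\big). \tag{30}
$$

For $k>0$ the system has a positive Floquet solution, and
$$
(\ln u_1u_2)'=k\,(u_1/u_2+u_2/u_1)\ge2k.
$$
Equality everywhere would force $m\equiv0$. Hence $\ell(k)>k\bar L$, and (30) is strictly smaller in modulus than the value $\pi/(12w\bar L)$ that (27) gives for the same ellipse field.

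## IV. Summary and discussion

Equation (23) extends the anisotropic universality of Ref. [2] from a single ellipse to an arbitrary smooth periodic field of ellipses, and from linear shears to nonlinear maps. These maps bend the walls and make a uniform temperature shift nonuniform. For the model studied here, universality therefore persists when the transformation to isotropy changes the geometry, as Kastening expected.

The dependence on the anisotropy is nonlocal. The amplitudes (27) and (28) are not spatial averages of (1), but are determined by a conduction problem. For example, the homogenized tensor has determinant one, since it is the shape matrix of the linear map $e_j\mapsto\omega_j$. If the ellipse field is invariant under a rotation by $90^\circ$, this tensor must be the identity, as in Dykhne's theorem [16]. The periodic amplitude is then exactly isotropic, however strong the local anisotropy is.

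The local temperature must be defined with care. Displacing the sampling points by half a bond changes the couplings by $O(1/N)$, which is relevant in the critical window. Stéphan [7] noted the need for fine tuning in the layered case. Equations (9) and (29) give the tuning for modulation in both directions: midpoint sampling generates no mass, while exactly critical triangles in general do.

Methodologically, cancelling local terms between geometries is familiar from work on lattice Laplacian determinants [17]. The version used here needs only finite range and the estimate (22), with no random-walk representation or explicit Green function.

The proof is limited to nearest-neighbor triangular and square lattices, smooth periodic couplings, and walls along lattice rows. It gives no rate of convergence, and for walls it determines the differences (5) rather than the surface free energy itself.

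## Appendix A: Change of frame

Let $\rho=\sqrt{a_1a_2a_3}$ and
$$
G=\sum_j\frac{\rho}{a_j}\,\epsilon\eta_j\eta_j^T\epsilon^T.
$$
This matrix is positive definite, and $\det G=\rho^2\sum_j(a_ja_{j+1})^{-1}=1$. Hence $G^{-1}=\sum_j(\rho/a_j)\eta_j\eta_j^T$.

Since $\eta_{j+1}^TG\eta_{j-1}=-\rho/a_j$, we have ${\rm Tr}(\gamma G)=-2\rho\sum_jd_j=0$. So with $g_0=G^{1/2}$, the matrices $\tilde\gamma=g_0\gamma g_0$ are symmetric and traceless. By (6) and (12), $(k\cdot\tilde\gamma)^2=k^T\mathbf Ck$. Furthermore,
$$
g_0Dg_0=-\tilde\gamma\cdot\nabla-\tfrac12(\nabla\cdot\tilde\gamma)+(\mu-B-B')\epsilon,
$$
where $B'\epsilon$ is the antisymmetric part of $g_0\gamma\cdot\nabla g_0$.

Split $g_0^{-1}\nabla g_0$ into a multiple of $\epsilon$ and a symmetric traceless part. Only the latter, $\frac12g_0^{-1}(\nabla G)g_0^{-1}$, contributes to $B'$. Using $\epsilon g_0=g_0^{-1}\epsilon$, we get
$$
B'=-\tfrac14\sum_ja_j\,{\rm Tr}\big[\epsilon S_j\,(d_j\!\cdot\!\nabla G)\,G^{-1}\big].
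$$
For any derivative $\partial$, inserting $G$ and $G^{-1}$ and using $\eta_j^T\epsilon\eta_{j+1}=1$ gives
$$
{\rm Tr}[\epsilon S_j\,\partial G\,G^{-1}]=(1-a_{j+1})\partial\ln a_{j+1}-(1-a_{j-1})\partial\ln a_{j-1}+(a_{j+1}-a_{j-1})\partial\ln a_j.
$$
With $\hat a_j=a_j-\frac13$, the product of this expression with $a_j$ equals
$$
c_j\,\partial\ln\frac{a_{j+1}}{a_{j-1}}+3(\hat a_{j-1}\partial\hat a_{j+1}-\hat a_{j+1}\partial\hat a_{j-1}).
$$
The last term does not depend on $j$, because $\sum_j\hat a_j=0$. It drops out of $B'$, because $\sum_jd_j=0$. Hence $B'=-B$.

A further rotation or positive scalar factor generates no antisymmetric term, and it multiplies the mass by its determinant. Such a factor brings $\tilde\gamma$ to the pullback of $(\sigma_z,\sigma_x)$ under $\zeta$, for the appropriate orientation of $\zeta$. The mass becomes $\mu/\varrho$. The other orientation is equivalent under $f(\zeta)\mapsto i\overline{f(\bar\zeta)}$.

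The rotation can be chosen periodic. Indeed, $a$ ranges over a convex set, and the images of the lattice lines are simple periodic curves with zero total turning. This proves (20).

## Appendix B: Elliptic estimate

First let the couplings be constant and critical.

In the plane, $P_0(k)=\sum_jc_j|u_j|^2$, where the $u_j$ are the three differences of a plane wave around a triangle. They sum to zero, and by (7) the form is positive definite on such triples. So $P_0\gtrsim k^2$ on the Brillouin zone. Since $\|\mathsf W(k)\|\lesssim|k|$, the smaller singular value is $\gtrsim|k|$. This gives $\mathcal E(u)\lesssim\|\mathsf Wu\|^2$.

On a strip, Fourier transform in $p$, with $|k|\le\pi$. Put $b_0=|1-a_3e^{ik}|^2$ and $b_1=c_2+c_1e^{ik}$. Solving (17) expresses $\psi_q$ boundedly through $X_{q+1}$, $Y_{q-1}$, and $E_q$, and yields
$$
\begin{aligned}
b_0X_q&=\bar b_1X_{q+1}-2ia_3\sin k\;Y_{q-1}+O(|E_q|),\\
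b_0Y_q&=b_1Y_{q-1}-2ia_1a_2\sin k\;X_{q+1}+O(|E_q|).
\end{aligned} \tag{B1}
$$
Hence $J_q={\rm Im}(X_{q+1}\bar Y_q)$ satisfies
$$
b_0(J_q-J_{q-1})=2\sin k\,\big(a_1a_2|X_{q+1}|^2+a_3|Y_{q-1}|^2\big)+O\big(|E_q|(|X_{q+1}|+|Y_{q-1}|)\big). \tag{B2}
$$

Up to terms $O(|E|)$, the pair $(X_{q+1},Y_q)$ at the walls obeys:

- lower, free: $Y=0$;
- lower, fixed: $i\sin\frac k2\,Y=t^2\cos\frac k2\,X$;
- upper, free: $X=-2iz\sin k\,|1-ze^{ik}|^{-2}\,Y$;
- upper, fixed: $i\sin\frac k2\,X=\cos\frac k2\,Y$.

For a fixed wall, solve for the variable with the larger trigonometric coefficient. In all cases, ${\rm sgn}(k)J\ge0$ at the lower wall and ${\rm sgn}(k)J\le0$ at the upper wall, up to $O(\|E\|\|u\|)$. Summing (B2) over the inner rows therefore gives $|\sin k|\,\|u\|\lesssim\|E\|$.

Near $|k|=\pi$ we have $|b_1|<b_0$ uniformly, since at that point $|b_1|=|a_1-a_2|(1+a_3)$ and $b_0=(1+a_3)^2$. There the wall relations bound $X$ at the top and $Y$ at the bottom by a constant times $\|E\|+|\sin k|\|u\|$. Equations (B1) are contracting recursions from these values, so $\|u\|\lesssim\|E\|$. Thus
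$$
|k|\,\|u\|\lesssim\|E\|\qquad\text{for all }|k|\le\pi.
$$

Finally, $b_1=b_0+O(k)$. So (B1) bounds the differences in $q$, and the wall relations bound the wall terms of $\mathcal E$, by a constant times $\|E\|+|k|\|u\|$. Hence $\mathcal E(u)\lesssim\|\mathsf Wu\|^2$, uniformly in the width and on compact sets of critical couplings.

For the couplings (4), use $\eta_3\cdot\psi$ and $(a_1\eta_2-a_2\eta_1)\cdot\psi$ as variables on inner rows, and subtract $\Lambda\psi$ from the wall-row variables. In these variables, the constant fields annihilated by the frozen operator do not depend on the point of freezing. They are precisely the fields on which all terms of $\mathcal E$ vanish.

Each row of $\mathsf W$ is therefore a combination of nearby terms of $\mathcal E$, with coefficients smooth in $y$, plus an operator of norm $O(1/N)$. On a patch of diameter $\delta N$, freezing the coefficients costs $O(\delta)\mathcal E^{1/2}+O(1/N)\|u\|$. The first term is absorbed for small fixed $\delta$. A smooth partition of unity, whose commutators with $\mathsf W$ are $O(1/\delta N)$, then gives (22).

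## Appendix C: Small singular values

We use the similarity principle [18]: an $H^1$ solution of $|\partial_{\bar\zeta}f|\lesssim|f|$ is locally a holomorphic function times a continuous nonvanishing one.

Let $f\not\equiv0$ correspond to a real zero mode of $\mathcal D$ on a torus, with twists $0$ or $\pi$. The zeros of the single-valued function $f^2$ are isolated and have positive degree, and their total degree is zero. So **$f$ has no zeros**.

The same holds on a cylinder with walls. Map it conformally to a straight cylinder, treating $f^2d\zeta$ as a differential. By (21), $f$ is then real or imaginary on each wall, and $f^2$ extends by reflection to a torus.

Consequently the real kernel has dimension at most two on any such torus or cylinder. If $\mathcal D(\varphi)$ had a kernel at each of $\varphi=0,\pm2\pi/3$, the kernel on three periods would have dimension at least three. So there is a real $\varphi^0$ without kernel. In the bulk case, apply this argument with transverse angle zero.

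By (a) and (b), for large $N$ the $i$th largest singular value of $\mathsf M_N(\varphi^0)^{-1}$ is $\lesssim i^{-1/2}$. Hence
$$
\mathsf K(\varphi)=\mathsf M_N(\varphi^0)^{-1}\big(\mathsf M_N(\varphi)-\mathsf M_N(\varphi^0)\big)
$$
is bounded in the Schatten 3-norm, uniformly in $N$, for bounded complex $\varphi$. The regularized determinant $\det_3(1+\mathsf K)$ is the product of $(1+x)e^{-x+x^2/2}$ over the eigenvalues $x$ of $\mathsf K$. It is bounded and Lipschitz on bounded sets in that norm, independently of the dimension [19]. So
$$
d_N(\varphi)=\det{}_3\big(1+\mathsf K(\varphi)\big)
$$
is a locally bounded family of entire functions with $d_N(\varphi^0)=1$.

A rank-one perturbation of norm $\lesssim\lambda_1(\varphi)$ makes $1+\mathsf K$ singular. Therefore
$$
|d_N(\varphi)|\lesssim\lambda_1(\varphi). \tag{C1}
$$
Conversely, if $\lambda_1(\varphi)$ stays away from zero, then $(1+\mathsf K)^{-1}$ is bounded. In that case $|\ln|d_N||\lesssim\sum|x|^3\lesssim1$.

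By (b), every subsequential limit of $d_N$ is thus a nonzero entire function that vanishes exactly where $\mathcal D(\varphi)$ has a kernel. Its real zeros have measure zero. Jensen's formula and Cartan's lemma, applied on lines through $\varphi^0$, bound $\ln|d_N|$ in $L^2$ on bounded real sets. With (C1), this proves (c).

## Appendix D: Interface term

The zeros of $P$ in (15) are those of $d_N$, and they are $2\pi$-periodic. Hurwitz's theorem and Appendix C give $\Gamma_N\to\Gamma$. If $\Gamma=0$, then $\Sigma_N\to0$. If $\Gamma>0$, we must show that $\varsigma_N=(-1)^{n_c}$ for large $N$.

Multiply all $a_j^T$ by $r=e^{-v\varrho(y)/N}$, with $0\le v\le\infty$. At $v=\infty$ both Pfaffians equal 1. For bounded $v$, this replaces $m$ by $m+v$.

With frozen coefficients, $c_j$ becomes $r[(1-r)a_j+rc_j]$. So $P_0\gtrsim(1-r)^2+k^2$, while $\|\mathsf W(k)\|\lesssim1-r+|k|$. On a patch of diameter $\delta N$, the quantity $1-r$ varies by a relative amount $O(\delta)$. The freezing argument of Appendix B therefore gives
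$$
\min(1,v/N)\,\|u\|\lesssim\|\mathsf Wu\|+N^{-1}\|u\|.
$$
So there is $v_0$, independent of $N$, beyond which neither the lattice nor the continuum operator has a kernel. Both Pfaffians are positive at $v_0$.

Now fix $\varphi\in\{0,\pi\}$, and suppose that $\mathcal D+v_*\epsilon$ has a kernel. Singular values of real antisymmetric matrices of even size come in pairs. So by (b) and Appendix C, the kernel has real dimension exactly two.

Let $\psi^1,\psi^2$ be an orthonormal basis of the kernel. No nonzero real combination of them vanishes anywhere, so $(\psi^1)^T\epsilon\psi^2$ has a constant sign and $\langle\psi^1,\epsilon\psi^2\rangle\ne0$. The eigenvalue pair $\pm ie(v)$ therefore crosses zero transversally at $v_*$. In particular, the crossings are isolated and $n_c$ is finite.

By (b), for $v$ near $v_*$ and large $N$, the matrix $\mathsf M_N$ has exactly one small pair of eigenvalues. Orient its real invariant plane by $\langle\psi_N^1,\epsilon\psi_N^2\rangle>0$, for an orthonormal basis, and orient the continuum plane likewise. Then
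$$
e_N(v)=\langle\psi_N^1,\mathsf M_N\psi_N^2\rangle\to e(v).
$$
The Pfaffian is $e_N(v)$ times a continuous nonvanishing factor, so it has opposite signs on the two sides of the crossing.

Away from the crossings it does not vanish, by (b) and the uniform Lipschitz dependence of $\mathsf M_N$ on $v$. Following both Pfaffians from $v_0$ down to $0$ gives $\varsigma_N=(-1)^{n_c}$, and hence $\Sigma_N\to\Sigma$.

## References

[1] V. Privman and M. E. Fisher, Phys. Rev. B **30**, 322 (1984).

[2] B. Kastening, Phys. Rev. E **86**, 041105 (2012), arXiv:1207.1314.

[3] R. W. Kenyon, N. Sun, and D. B. Wilson, *On the asymptotics of dimers on tori*, arXiv:1310.2603.

[4] V. Dohm and S. Wessel, Phys. Rev. Lett. **126**, 060601 (2021); V. Dohm, Phys. Rev. E **108**, 044149 (2023).

[5] H. Hobrecht and A. Hucht, SciPost Phys. **7**, 026 (2019); **8**, 032 (2020).

[6] J. Dubail, J.-M. Stéphan, J. Viti, and P. Calabrese, arXiv:1606.04401; B. Mula, S. N. Santalla, and J. Rodríguez-Laguna, arXiv:2004.12456.

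[7] J.-M. Stéphan, *Two dimensional inhomogeneous classical systems at criticality*, arXiv:2608.02903.

[8] D. Chelkak, *Ising model and s-embeddings of planar graphs*, arXiv:2006.14559.

[9] S. C. Park, *Conformal invariance of the FK-Ising model on Lorentz-maximal s-embeddings*, arXiv:2512.10142.

[10] R. Mahfouf, *From the planar Ising model to quasiconformal mappings*, arXiv:2512.20361.

[11] V. N. Plechko, Physica A **152**, 51 (1988).

[12] U. Wolff, *Ising model as Wilson-Majorana fermions*, arXiv:2003.01579.

[13] A. Yu. Kitaev, Phys. Usp. **44** (suppl.), 131 (2001).

[14] J. Cheeger, M. Gromov, and M. Taylor, J. Diff. Geom. **17**, 15 (1982).

[15] R. Evans and J. Stecki, Phys. Rev. B **49**, 8842 (1994); D. B. Abraham and A. Maciołek, arXiv:0912.0104.

[16] A. M. Dykhne, Sov. Phys. JETP **32**, 63 (1971).

[17] J. Dubédat and R. Gheissari, arXiv:1407.6227; K. Izyurov and M. Khristoforov, Commun. Math. Phys. **394**, 531 (2022).

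[18] I. N. Vekua, *Generalized Analytic Functions* (Pergamon, 1962), Chap. III.

[19] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 9.
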